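\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Morse homology and the $p$-Laplacian]{Non-degeneracy and Morse homology for singular and degenerate $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the notion of non-degeneracy on which Morse homology in Banach spaces is based, for quasilinear functionals on $W^{1,p}_0$. Asselle, Cingolani and Starostka derived it from injectivity of the second differential when $p>2$, the ellipticity does not degenerate, and the non-linearity is subcritical. We prove this implication for all $1<p<\infty$, on arbitrary bounded open sets and up to critical growth. The singular $p$-Laplacian is included, and the only exception is the degenerate case, that of the pure $p$-Laplacian with $p>2$. There the implication is false, and we recover it under a pointwise condition which allows sign-changing solutions and sources. We also prove a theorem of Sard type, by which functionals of $p$-Laplace type become Morse functions after arbitrarily small perturbations of the lower order term, although the Sard--Smale theorem fails for them. As a consequence we obtain Morse homology with integer coefficients.
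\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$ and a bounded open set $\Omega\subset\R^n$, $n\geq2$. On $X:=W^{1,p}_0(\Omega)$, normed by $\|u\|:=\|\nabla u\|_p$, we study the functional
\begin{equation}\label{eq:f}
f(u):=\int_\Omega\Psi(\nabla u)\,\dd x-\int_\Omega G(x,u)\,\dd x,\qquad G(x,s):=\int_0^sg(x,t)\,\dd t .
\end{equation}
The model integrand is $\Psi(\xi)=\frac1p[(\kappa^2+|\xi|^2)^{p/2}-\kappa^p]$, which gives the $p$-area functional for $\kappa=1$ and the $p$-Laplacian $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ for $\kappa=0$. Our standing assumptions are the following.

\begin{itemize}
\item[$(\Psi)$] $\Psi\in C^1(\R^n)$, $\Psi(0)=0$, and $\nabla\Psi(0)=0$. There are $\mu_1,\mu_2>0$ and $\kappa\geq0$, with $\kappa>0$ if $p=2$, such that $\Psi$ is of class $C^2$ on $\{\kappa+|\xi|>0\}$ and satisfies there
$$\mu_1(\kappa+|\xi|)^{p-2}\,\id\leq\Psi''(\xi)\leq\mu_2(\kappa+|\xi|)^{p-2}\,\id .$$
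\item[$(g)$] $g$ is measurable in $x$ and of class $C^1$ in $s$, and $\partial_sg$ is bounded on $\Omega\times[-R,R]$ for every $R$. Moreover $|g(x,s)|\leq c(1+|s|^{q-1})$, where $q=\frac{np}{n-p}$ if $p<n$, and $q\in(p,\infty)$ is arbitrary if $p\geq n$.
\end{itemize}

We call the case $\kappa=0$, $p>2$ the \emph{degenerate range}. The functional $f$ is of class $C^1$, in general not $C^2$, and its critical points are the weak solutions of
$$\mathcal A(u):=-\operatorname{div}\big[\nabla\Psi(\nabla u)\big]=g(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .$$

For $p\neq2$ the space $X$ is not isomorphic to its dual, so Morse theory needs a substitute for invertibility of the Hessian. For $p>2$ and $\kappa>0$, Cingolani and Vannella showed that injectivity suffices to compute critical groups \cite{CV03}, treated critical growth \cite{CV06}, and obtained injectivity by perturbations of Marino--Prodi type \cite{CV07}. Cingolani, Degiovanni and Vannella \cite{CDV} extended the computation to $\kappa>0$ and all $p>1$ on $C^{1,\alpha}$ domains. Less is known for $\kappa=0$. For $p<2$, the paper \cite{CDV} gives a one-sided estimate of the critical groups. Cingolani, Degiovanni and Sciunzi \cite{CDS} estimate critical groups for positive sources, and for sign-changing ones in balls and annuli.

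Morse homology requires more than critical groups, namely a descending flow with hyperbolic rest points. This is the purpose of the next definition, which is taken from \cite{ACS} and goes back to ideas in \cite{AM}.

\begin{dfn}\label{def:nondeg}
A critical point $y$ of a $C^1$-functional $F$ on a Banach space is \emph{non-degenerate} if there is a bounded linear operator $L$, with spectrum disjoint from $i\R$, such that $\dd F(y+v)[Lv]<0$ for all small $v\neq0$. If this holds at every critical point, $F$ is a \emph{Morse function}.
\end{dfn}

Building on \cite{AS}, Asselle, Cingolani and Starostka \cite[Theorem 1.2]{ACS} proved that a critical point $\bar u$ of $f$ is non-degenerate if $\dd^2f(\bar u)$ is injective. They assume $p>2$, $\kappa>0$, a regular boundary, and subcritical growth of $\partial_sg$. Their later work \cite{ACS2} treats strongly indefinite systems, again with $\kappa>0$ and with exponents larger than $n$. The $p$-Laplacian itself is not covered by these results.

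To treat all $p$ and $\kappa$ we replace $\dd^2f(\bar u)$ by a form on its natural Hilbert space. Every critical point $\bar u$ belongs to $L^\infty(\Omega)\cap C^1(\Omega)$, see Section \ref{sec:nondeg}. Put $\Omega_0:=\{x\in\Omega:\kappa+|\nabla\bar u(x)|>0\}$ and
$$\|v\|_\HH^2:=\int_{\Omega_0}\Psi''(\nabla\bar u)[\nabla v,\nabla v]\,\dd x+\int_\Omega v^2\,\dd x .$$
If $p\geq2$, let $\HH\subset L^2(\Omega)\cap W^{1,2}_{\rm loc}(\Omega_0)$ be the completion of $C_c^\infty(\Omega)$ in this norm; then $X\hookrightarrow\HH$. If $p<2$, we follow \cite{CDV} and let $\HH$ consist of all $v\in X\cap L^2(\Omega)$ with $\|v\|_\HH<\infty$ and $\nabla v=0$ a.e.\ outside $\Omega_0$; then $\HH\hookrightarrow X$. On $\HH$ we define
$$Q_{\bar u}(v,\phi):=\int_{\Omega_0}\Psi''(\nabla\bar u)[\nabla v,\nabla\phi]\,\dd x-\int_\Omega\partial_sg(x,\bar u)\,v\phi\,\dd x .$$
We call $Q_{\bar u}$ \emph{injective} if its kernel is trivial. Its negative index is the \emph{Morse index} $m(\bar u)$. In the degenerate range we need one more notion.

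\begin{dfn}\label{def:tame}
Outside the degenerate range, every critical point is called \emph{tame}. In the degenerate range, tameness presupposes two things. First, $\partial\Omega$ is of class $C^{1,\alpha}$, so that critical points lie in $C^1(\overline\Omega)$. Second, there is a finite, possibly empty, union $\Sigma$ of hyperplanes $\{x_1=\text{const}\}$ such that, for each component $S$ of $\R^n\setminus\Sigma$, the function $g$ agrees on $(\Omega\cap S)\times\R$ with some $g_S\in C^1(\R^n\times\R)$. Then $\bar u$ is \emph{tame} if at every $x\in\overline\Omega$ with $\nabla\bar u(x)=0$:
\begin{itemize}
\item[(T1)] for every $S$ with $x\in\overline S$, the pair $(g_S,\nabla_xg_S)$ is non-zero at $(x,\bar u(x))$;
\item[(T2)] if $x\in\Sigma$, then $g_S(x,\bar u(x))\neq0$ for at least one of these two components.
\end{itemize}
A tame critical point with injective $Q_{\bar u}$ is called \emph{regular}.
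\end{dfn}

For $g\in C^1$ the condition just says that $\nabla\bar u$, $g(\cdot,\bar u)$ and $(\nabla_xg)(\cdot,\bar u)$ have no common zero. For example, all solutions of $-\Delta_pu=g(u)+h(x)$ are tame if $\nabla h$ does not vanish in $\overline\Omega$. Our first result is the following.

\begin{thm}\label{thm:main}
Assume $(\Psi)$ and $(g)$, and let $\bar u$ be a critical point of $f$ with injective $Q_{\bar u}$. In the degenerate range assume also that the embedding $\HH\hookrightarrow L^2(\Omega)$ is compact; this holds whenever $\bar u$ is tame. Then $\bar u$ is non-degenerate. More precisely, $m(\bar u)$ is finite, and there are $c,\delta>0$ and a bounded projection $P:X\to X$ of rank $m(\bar u)$ such that $L:=2P-\id$ satisfies
\begin{equation}\label{eq:main}
\dd f(\bar u+v)[Lv]\leq-c\,\|v\|^{\max\{p,2\}},\qquad\forall\,\|v\|<\delta .
\end{equation}
\end{thm}

The argument of \cite{ACS} takes place in the setting $p>2$, $\kappa>0$, $\partial\Omega\in C^1$, $\bar u\in C^1(\overline\Omega)$. There $\HH=W^{1,2}_0(\Omega)$, and $\ker Q_{\bar u}\subset X$ by linear $L^p$-theory, so our hypothesis is exactly the injectivity of $\dd^2f(\bar u):X\to X^*$.

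Our proof, given in Section \ref{sec:nondeg}, uses no second differential at nearby points. We rescale $v$ by a non-linear energy and linearize $\dd f$ along the rescaled sequence. Related linearization and compactness arguments were used at particular positive solutions by Tak\'a\v c \cite{Ta}, Figalli and Zhang \cite{FZ}, and Brasco and Lindgren \cite{BL}. The compact embedding at tame critical points is proved in Section \ref{sec:tame}. For positive sources such embeddings go back to the weighted inequalities of Damascelli and Sciunzi \cite{DS}, see also \cite{BL,CDS}. Here the source may vanish and change sign on the set $\{\nabla\bar u=0\}$, which is what allows us to handle all solutions of an equation at once.

Next we show that injectivity is the typical case. Choose $\phi_j\in C^1(\R^n)$ spanning a dense subspace of $L^2(\Omega)$, with $\sum_j\|\phi_j\|_{C^1(\overline\Omega)}<\infty$. Equip $\mathcal T:=[-1,1]^\N$ with the product of the uniform probability measures, and set
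$$h_t:=\sum_jt_j\phi_j,\qquad f_t(u):=f(u)-\int_\Omega h_tu\,\dd x,\qquad t\in\mathcal T .$$

\begin{thm}\label{thm:sard}
Assume $(\Psi)$ and $(g)$. For almost every $t\in\mathcal T$, every tame critical point of $f_t$ is regular. In particular, outside the degenerate range $f_t$ is a Morse function for almost every $t$.
\end{thm}

\begin{cor}\label{cor:dense}
In the degenerate range, let $\partial\Omega\in C^{1,\alpha}$, and let $g\in C^1(\R^n\times\R)$ satisfy $(g)$ and $|\partial_{x_1}g|\leq\Lambda(1+s^2)^{\gamma/2}$ on $\Omega\times\R$, with $0\leq\gamma\leq q-1$. For every $\epsilon>0$ there is $\tilde g$ with
$$|\tilde g-g|+|\partial_s\tilde g-\partial_sg|\leq\epsilon(1+s^2)^{\gamma/2}$$
whose functional has only regular critical points, and is thus a Morse function. If $\gamma=0$, then $\tilde g-g$ is a forcing term $h(x)$. If $g$ does not depend on $x$, then $h$ can be taken smooth and arbitrarily small in $C^\infty(\overline\Omega)$.
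\end{cor}

These results are proved in Section \ref{sec:sard} and need no condition of Palais--Smale type. In Section \ref{sec:counter} we show that in the degenerate range the additional hypothesis of Theorem \ref{thm:main} cannot be omitted, and that the analogue of the Sard--Smale theorem for $\dd f:X\to X^*$ is false.

\begin{thm}\label{thm:counter}
Let $p>2$ and $\Psi(\xi)=\frac1p|\xi|^p$.
\begin{itemize}
\item[(a)] There is $g$ satisfying $(g)$, with $\partial_sg$ bounded, such that $0$ is a non-isolated critical point of $f$, although $Q_0$ is the scalar product of $\HH$.
\item[(b)] Let $\partial\Omega\in C^{1,\alpha}$ and $g(x,s)=s$. The set of $h\in X^*$ for which $f-h$ is a Morse function is dense and meager in $X^*$.
\end{itemize}
\end{thm}

One question remains open: we do not know whether, in the degenerate range and for an arbitrary smooth $g$, almost every smooth forcing term makes all critical points tame.

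Finally, Theorem \ref{thm:main} and the abstract construction of Section \ref{sec:morse} give the following extension of \cite[Theorem 1.3]{ACS}, now with integer coefficients.

\begin{thm}\label{thm:homology}
Assume $(\Psi)$ and $(g)$. Let $a\in\R$ be a regular value of $f$, and $a<b\leq+\infty$. Suppose that $f$ satisfies the Cerami condition at all levels in $[a,b)$, and that all critical points at these levels satisfy the hypotheses of Theorem \ref{thm:main}. Then the Morse complex over $\Z$ generated by these points is well-defined, and its homology is $H_*(\{f<b\},\{f<a\};\Z)$.
\end{thm}

For instance, let $p>2$, $\partial\Omega\in C^{1,\alpha}$, and $g\in C^1(\R)$ with $g(s)=o(|s|^{p-1})$ at infinity. The functional of $-\Delta_pu=g(u)+h$ is coercive, satisfies the Palais--Smale condition, and has a compact critical set. Hence there are arbitrarily small smooth $h$ for which the Dirichlet problem has a finite and odd number of solutions.

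\section{Morse homology and $C^1$ vector fields}\label{sec:morse}

The constructions in \cite{AS,ACS} use transversality up to index difference two, and hence vector fields of class $C^2$. As observed in \cite{AS}, this is an obstacle for $p<2$, when $X$ has no $C^2$ bump functions. In this section we check that $C^1$ is enough.

Let $Y$ be a separable Banach space whose norm is $C^1$ away from the origin, as is the case for $X$. Then $Y$ has $C^1$ partitions of unity \cite{BF}. A functional $F\in C^1(Y)$ satisfies the \emph{Cerami condition} at level $c$ if every sequence with $F(y_k)\to c$ and $(1+\|y_k\|)\|\dd F(y_k)\|\to0$ has a convergent subsequence. We use the following result of Abbondandolo and Majer \cite[Section 2]{AM}. Its proof is by cellular filtrations, which is why transversality is needed only up to index difference one.

\begin{thm}\label{thm:AM}
Let $-\infty<a<b\leq+\infty$, and let $V$ be a positively complete $C^1$ vector field on $\{F<b\}$ with $\dd F[V]\leq0$. Assume the following on $\{a\leq F<b\}$.
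\begin{itemize}
\item[(i)] $\dd F[V]<0$ except at the rest points of $V$. These lie in $\{F>a\}$ and are hyperbolic, with unstable manifolds of finite dimension $m(\cdot)$.
\item[(ii)] Every sequence with $F(y_k)\to c\in[a,b)$ and $\dd F(y_k)[V(y_k)]\to0$ has a convergent subsequence.
\item[(iii)] $W^u(y)$ and $W^s(z)$ are transverse whenever $m(y)\leq m(z)+1$.
\end{itemize}
Then the signed count of flow lines between rest points of consecutive indices defines a boundary operator on the free abelian group generated by the rest points. The resulting homology is $H_*(\{F<b\},\{F<a\};\Z)$.
\end{thm}

\begin{prop}\label{prop:field}
Let $a$ be a regular value of $F$, and assume the Cerami condition at all levels in $[a,b)$. Suppose that for each critical point $y$ at these levels there are $c,\nu>0$ and a projection $P_y$ of finite rank such that $L_y:=2P_y-\id$ satisfies $\dd F(y+v)[L_yv]\leq-c\|v\|^\nu$ for small $v$. Then there is a vector field as in Theorem \ref{thm:AM} whose rest points in $\{a\leq F<b\}$ are these critical points, with $m(y)=\operatorname{rank}P_y$.
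\end{prop}

In view of \eqref{eq:main}, this reduces Theorem \ref{thm:homology} to Theorem \ref{thm:main}.

\begin{proof}
The critical points in question are isolated. By the Cerami condition, finitely many of them lie below any level $b'<b$, and some interval $[a',a]$ with $a'<a$ contains no critical value. Choose disjoint closed balls $B_y\subset\{a<F<b\}$ around them, on which the assumed estimate holds and $\|L_y(\cdot-y)\|\leq1$. Take them so small that each set $\{F\leq b'\}$, $b'<b$, meets finitely many. Let $\chi_y$ be a $C^1$ cut-off supported in $B_y$ and equal to $1$ on a smaller closed ball $B_y'$ around $y$.

On $\{\dd F\neq0\}$, a partition of unity gives a $C^1$ field $W$ with $\|W\|\leq1$ and $\dd F[W]\leq-\frac12\|\dd F\|$. Let $\vartheta:\R\to[0,1]$ be smooth, zero near $(-\infty,a']$, and one on $[a,\infty)$. Set
$$V(u):=\vartheta(F(u))\Big[\sum_y\chi_y(u)L_y(u-y)+\Big(1-\sum_y\chi_y(u)\Big)\sqrt{1+\|u\|^2}\,W(u)\Big].$$
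This field grows at most linearly, so it is positively complete, and (i) holds. A sequence as in (ii) which avoids the balls is a Cerami sequence. If it lies in one ball $B_y$, then along a subsequence $y_k\to y$ or $\dd F(y_k)\to0$. So (ii) holds as well.

It remains to achieve (iii). Let $U:=\{a<F<b\}\setminus\bigcup_yB'_y$. Choose countably many fields $W_j=\chi_je_j$, with $C^1$ bumps $\chi_j\geq0$ supported in $U$, in such a way that every vector of a countable dense subset of $Y$ occurs with bumps of arbitrarily small support around every point of $U$. Taking the supports small and rescaling the bumps, we may assume $\|W_j\|_{C^1}\leq1$ and $|\dd F[W_j]|\leq\frac12|\dd F[V]|$. For $\tau$ in the open unit ball of $\ell^1$, the field $V+\sum_j\tau_jW_j$ still satisfies (i) and (ii), and it equals $L_y(\cdot-y)$ on $B_y'$. Let $\varphi^\tau$ be its flow.

Fix $y\neq z$ with $1\leq m(y)\leq m(z)+1$, a small sphere $S_y$ around $y$ in $y+\operatorname{im}P_y$, and $T\in\N$. Consider the $C^1$ map
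$$\Phi(\xi,\tau):=P_z\big(\varphi^\tau_T(\xi)-z\big)\in\operatorname{im}P_z,$$
defined for those $\xi\in S_y$ and $\tau$ for which $\varphi^\tau_T(\xi)$ is interior to $B_z'$. The orbit $\gamma(s):=\varphi_s^\tau(\xi)$ is injective and crosses $U$, and
$$\partial_{\tau_j}\varphi_T^\tau(\xi)=\int_0^TD\varphi^\tau_{T-s}(\gamma(s))\,W_j(\gamma(s))\,\dd s .$$
Concentrating the bumps at one point of the orbit, we see that these vectors span a dense subspace of $Y$. Hence $\Phi$ is a submersion. The projection of $\Phi^{-1}(0)$ to $\ell^1$ is a $C^1$ Fredholm map of index $m(y)-1-m(z)\leq0$, so its regular values are residual \cite{Sm}. As $T$ varies, the zeros of $\Phi(\cdot,\tau)$ give all flow lines from $y$ to $z$. Any $\tau$ which is a regular value for all triples $(y,z,T)$ therefore satisfies (iii).
\end{proof}

\section{From injectivity to non-degeneracy}\label{sec:nondeg}

We write $\lesssim$ for inequalities up to a constant factor, and $\simeq$ for two-sided ones. Integrals are over $\Omega$ and with respect to Lebesgue measure unless stated otherwise.

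Let us first recall why a critical point $u$ is bounded. Testing the equation with $(u-k)_+$, $k\geq1$, gives
$$\|(u-k)_+\|^p\lesssim\|(u-k)_+\|^q+k^q|\{u>k\}|,$$
and for large $k$ the first term on the right can be absorbed. By Sobolev's inequality, for large $K$ the numbers $a_j:=K^q|\{u>K(2-2^{-j})\}|$ satisfy $a_{j+1}\lesssim2^{qj}a_j^{q/p}$. Since $a_0\to0$ as $K\to\infty$, we get $a_j\to0$ for some $K$, that is, $u\leq2K$. The lower bound is analogous. It follows that $u\in C^1(\Omega)$, see \cite{To}.

We have $\nabla\Psi(\xi+\eta)-\nabla\Psi(\xi)=A(\xi,\eta)\eta$, where, by $(\Psi)$ and $p-2>-1$,
\begin{equation}\label{eq:secant}
A(\xi,\eta):=\int_0^1\Psi''(\xi+s\eta)\,\dd s\simeq(\kappa+|\xi|+|\eta|)^{p-2}\,\id\qquad\text{if }\kappa+|\xi|+|\eta|>0 .
\end{equation}
If $\kappa=0$ we put $A(0,0):=0$. For $u,v\in X$ let $\hat v:=\max\{-1,\min\{v,1\}\}$ and
$$E_u(v):=\langle\mathcal A(u+v)-\mathcal A(u),v\rangle=\int A(\nabla u,\nabla v)[\nabla v,\nabla v],\qquad N_u(v):=E_u(v)+\int\hat v^2 .$$
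The quantity $N_u$ will play the role of a squared norm.

\begin{lem}\label{lem:est}
Let $u,v\in X$ satisfy $\|u\|_\infty,\|\mathcal A(u)\|_\infty,\|v\|\leq R$. The following hold with constants depending only on $R,\Psi,q,\Omega$.
\begin{itemize}
\item[(a)] $\|v\|^{\max\{p,2\}}\lesssim E_u(v)$. If $p\geq2$, also $\int(\kappa+|\nabla u|)^{p-2}|\nabla v|^2\lesssim E_u(v)$.
\item[(b)] If $p<2$, then $\|\hat v\|^2_{2n/(n-1)}\lesssim N_u(v)$.
\item[(c)] $\int_{\{|v|>1\}}|v|^q\lesssim N_u(v)^\theta$, where $\theta:=\min\{\frac qp,\frac n{n-1}\}>1$.
\end{itemize}
\end{lem}

\begin{proof}
Testing $\mathcal A(u)$ with $u$ gives $\|u\|\lesssim1$, and so $N:=N_u(v)\lesssim1$. Part (a) follows from \eqref{eq:secant}, together with H\"older's inequality if $p<2$. For $p\geq2$, part (c) follows from (a) and Sobolev's inequality.

Let $p<2$, and put $\omega:=1+|\nabla u|+|\nabla v|$ and $I:=\int\omega^p\hat v^2$. We have $\int\omega^{p-2}|\nabla v|^2\lesssim N$, whence
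\begin{equation}\label{eq:CS}
\int\omega^{p-1}|\hat v||\nabla v|\lesssim(IN)^{1/2}.
\end{equation}
Test $\mathcal A(u)$ with $u\hat v^2\in X$. Since $|\xi|^p\lesssim1+\nabla\Psi(\xi)\cdot\xi$ and $|\nabla\Psi(\nabla u)|\lesssim\omega^{p-1}$, we obtain
$$\int|\nabla u|^p\hat v^2\lesssim N+(IN)^{1/2}.$$
As $\omega^p\lesssim1+|\nabla u|^p+\omega^{p-2}|\nabla v|^2$ and $|\hat v|\leq1$, this yields $I\lesssim N+(IN)^{1/2}$, that is, $I\lesssim N$. Since $\omega\geq1$, \eqref{eq:CS} now gives $\|\nabla(\hat v^2)\|_1\lesssim N$, and (b) follows from Sobolev's inequality in $W^{1,1}_0(\Omega)$. Finally,
$$\int_{\{|v|>1\}}|v|^q\lesssim|\{|v|>1\}|+\|(|v|-1)_+\|^q\lesssim N^{\frac n{n-1}}+I^{\frac qp},$$
which proves (c).
\end{proof}

For the rest of this section $\bar u$ is a critical point, $Q:=Q_{\bar u}$, and $N:=N_{\bar u}$.

\begin{rmk}\label{rmk:compact}
Outside the degenerate range the embedding $\HH\hookrightarrow L^2(\Omega)$ is always compact. If $p\geq2$ and $\kappa>0$, this is because $\HH\hookrightarrow W^{1,2}_0(\Omega)$. If $p<2$ and $v\in\HH$, then $N(sv)\lesssim s^2\|v\|_\HH^2$ by \eqref{eq:secant}. Applying Lemma \ref{lem:est}(b) to $sv$ and letting $s\to0$ gives $\HH\hookrightarrow L^{2n/(n-1)}(\Omega)$. Since $\HH\hookrightarrow X$ embeds compactly in $L^1(\Omega)$, the claim follows by interpolation.
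\end{rmk}

The space $\mathcal D:=\HH\cap X\cap L^\infty(\Omega)$ is dense in $\HH$, by definition if $p\geq2$ and by truncation if $p<2$. The next lemma replaces the Taylor expansion of $\dd f$. The term $1-\|z\|_\HH^2$ in it is the energy lost in the weak limit, and the point is that it has a favourable sign.

\begin{lem}\label{lem:blowup}
Assume that $\HH\hookrightarrow L^2(\Omega)$ is compact. Let $v_k\to0$ in $X$, $v_k\neq0$, and set $\epsilon_k:=N(v_k)^{1/2}$. Along a subsequence, $z_k:=v_k/\epsilon_k$ converges in $L^1(\Omega)$ to some $z\in\HH$ with $\|z\|_\HH\leq1$, and
\begin{align}
\epsilon_k^{-1}\,\dd f(\bar u+v_k)[\phi]&\to Q(z,\phi),\qquad\forall\phi\in\mathcal D,\label{eq:lim1}\\
\epsilon_k^{-1}\,\dd f(\bar u+v_k)[z_k]&\to Q(z,z)+1-\|z\|^2_\HH.\label{eq:lim2}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compactness of the embedding at tame points in the degenerate range is part of Proposition \ref{prop:compact} below. In view of Remark \ref{rmk:compact}, we may thus assume in all cases that $\HH\hookrightarrow L^2(\Omega)$ is compact. Then $Q$ is represented on $\HH$ by a self-adjoint compact perturbation of the identity, which is invertible because it is injective. Its negative spectral projection $P_0$ has finite rank $m=m(\bar u)$, and for some $c\in(0,1)$
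$$Q(z,z-2P_0z)\geq2c\|z\|_\HH^2,\qquad\forall z\in\HH .$$

The functionals $z\mapsto\int z\psi$, $\psi\in L^\infty(\Omega)$, separate the points of $\HH$, so they are dense in $\HH^*$. We can therefore approximate $P_0$ in operator norm by
$$Pz:=\sum_{i=1}^m\Big(\int z\psi_i\Big)e_i,\qquad e_i\in\mathcal D,\quad\psi_i\in L^\infty(\Omega),$$
with the matrix $(\int e_i\psi_j)$ close to the identity. Replacing the $\psi_j$ by nearby linear combinations, we may assume that this matrix is the identity. Then $P$ is a projection of rank $m$, continuous from $L^1(\Omega)$ to $X$, and if the approximation is good enough,
$$Q(z,z-2Pz)\geq c\|z\|^2_\HH,\qquad\forall z\in\HH .$$

The spectrum of $L:=2P-\id$ on $X$ is contained in $\{\pm1\}$. Let $v_k\to0$ in $X$, $v_k\neq0$, and pass to the subsequence of Lemma \ref{lem:blowup}. Since $\int z_k\psi_i\to\int z\psi_i$, we get
$$-\frac{\dd f(\bar u+v_k)[Lv_k]}{N(v_k)}=\frac{\dd f(\bar u+v_k)[z_k-2Pz_k]}{\epsilon_k}\longrightarrow Q(z,z-2Pz)+1-\|z\|_\HH^2\geq c .$$
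As the sequence was arbitrary, $\dd f(\bar u+v)[Lv]\leq-\frac c2N(v)$ for all small $v$. Lemma \ref{lem:est}(a) gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blowup}]
We have $\epsilon_k\to0$, and we may assume that $v_k\to0$ and $\nabla v_k\to0$ a.e. We pass to further subsequences without mention. Put $y_k:=\hat v_k/\epsilon_k$.

\medskip
\textbf{Claim 1.} \emph{The sequence $z_k$ has a weak limit $z$, in $X$ if $p<2$ and in $\HH$ if $p\geq2$. Moreover $z_k\to z$ in $L^1$ and $y_k\to z$ in $L^2$.}

At almost every point $y_k=z_k$ for large $k$. If $p<2$, Lemma \ref{lem:est} bounds $z_k$ in $X$ and $y_k$ in $L^{2n/(n-1)}$, and the claim follows from the theorems of Rellich and Vitali. If $p\geq2$, then $q>2$, and parts (a) and (c) of that lemma bound $z_k$ in $\HH$. Hence $z_k\to z$ in $L^2$, and the same holds for $y_k$ because $|y_k|\leq|z_k|$.

\medskip
\textbf{Claim 2.} \emph{Let $r_k:=g(\cdot,\bar u+v_k)-g(\cdot,\bar u)$ and $\lambda:=\partial_sg(\cdot,\bar u)$. Then}
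$$\epsilon_k^{-1}\int r_kz_k\to\int\lambda z^2,\qquad\epsilon_k^{-1}\int r_k\phi\to\int\lambda z\phi\quad\forall\phi\in\mathcal D .$$

On $\{|v_k|>1\}$ we have $|r_k|\lesssim|v_k|^{q-1}$, so by Lemma \ref{lem:est}(c) this set contributes $o(1)$ to both expressions. On its complement $r_k/\epsilon_k=\lambda_ky_k$, where the functions $\lambda_k$, extended by zero, are uniformly bounded and tend to $\lambda$ a.e. Now use Claim 1.

\medskip
\textbf{Claim 3.} \emph{We have $z\in\HH$ and $\|z\|_\HH\leq1$. With $A_k:=A(\nabla\bar u,\nabla v_k)$ and $A_0:=\Psi''(\nabla\bar u)$,}
$$\int A_k[\nabla z_k,\nabla\phi]\to\int_{\Omega_0}A_0[\nabla z,\nabla\phi],\qquad\forall\phi\in\mathcal D .$$

The fields $\zeta_k:=A_k^{1/2}\nabla z_k$ satisfy
\begin{equation}\label{eq:zeta}
\|\zeta_k\|_2^2=\epsilon_k^{-2}E_{\bar u}(v_k)=1-\|y_k\|_2^2\to1-\|z\|_2^2,
\end{equation}
so they have a weak limit $\zeta$ in $L^2$. By Egorov's theorem, $\Omega_0$ is exhausted up to a null set by sets on which $A_0^{\pm1}$ are bounded and $A_k\to A_0$ uniformly. On each of them $\nabla z_k\rightharpoonup A_0^{-1/2}\zeta$ in $L^2$. Hence $\zeta=A_0^{1/2}\nabla z$ a.e.\ in $\Omega_0$. If $p<2$, then \eqref{eq:secant} also gives
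$$\int_{\Omega\setminus\Omega_0}|\nabla z_k|^p\lesssim\epsilon_k^{2-p}\to0,$$
so $\nabla z=0$ a.e.\ outside $\Omega_0$. Thus $z\in\HH$ in all cases, and $\|z\|_\HH^2\leq\|\zeta\|_2^2+\|z\|_2^2\leq1$.

It remains to see that $A_k^{1/2}\nabla\phi$ converges in $L^2$ to the field which equals $A_0^{1/2}\nabla\phi$ on $\Omega_0$ and $0$ elsewhere. This convergence holds a.e. If $p<2$, it is dominated, because $A_k\lesssim A_0$ on $\Omega_0$ and $\nabla\phi=0$ a.e.\ elsewhere. If $p\geq2$, the squares are bounded by a multiple of $(\kappa+|\nabla\bar u|+|\nabla v_k|)^{p-2}|\nabla\phi|^2$, which converges in $L^1$. This proves the claim.

\medskip
Since $\dd f(\bar u)=0$, for every $\phi\in X$ we have
$$\epsilon_k^{-1}\dd f(\bar u+v_k)[\phi]=\int A_k[\nabla z_k,\nabla\phi]-\epsilon_k^{-1}\int r_k\phi .$$
Claims 2 and 3 give \eqref{eq:lim1}. For $\phi=z_k$, Claim 2 and \eqref{eq:zeta} give the limit $1-\int(1+\lambda)z^2$, which is \eqref{eq:lim2}.
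\end{proof}

\section{Tameness and compactness}\label{sec:tame}

In this section $p>2$, $\kappa=0$, and $\Omega$ and $g$ are as in Definition \ref{def:tame}. By Lieberman's theorem \cite{Li}, in the form given in \cite[Section 3]{CDV}, there is $\beta>0$ such that
\begin{equation}\label{eq:Lieb}
\{u\in X:\|\mathcal A(u)\|_\infty\leq R\}\ \text{ is bounded in }C^{1,\beta}(\overline\Omega)\text{ for every }R .
\end{equation}
We prove the compact embedding in a form which is uniform under perturbations, as needed in Section \ref{sec:sard}.

\begin{prop}\label{prop:compact}
Let $\bar u$ be a tame critical point of $f$. Let $u_k\in X$ solve $\mathcal A(u_k)=g(x,u_k)+h_k$, where $u_k\to\bar u$ and $h_k\to0$ in $C^1(\overline\Omega)$. Then every sequence $z_k\in X$ with
$$\sup_k\int\big(|\nabla u_k|^{p-2}|\nabla z_k|^2+z_k^2\big)<\infty$$
is precompact in $L^2(\Omega)$. In particular, $\HH\hookrightarrow L^2(\Omega)$ is compact.
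\end{prop}

The proof rests on the next inequality. It comes from a weighted second derivative estimate of the kind used in \cite{DS,Lou}, in which the function $v$ to be estimated takes the place of the cut-off.

\begin{lem}\label{lem:cacc}
Let $u\in X\cap C^1(\Omega)$, and suppose $w:=\mathcal A(u)\in L^\infty(\Omega)\cap BV_{\rm loc}(\Omega)$. Then $J:=\nabla\Psi(\nabla u)\in W^{1,2}_{\rm loc}(\Omega)$, and for all $v\in C_c^\infty(\Omega)$
$$\Big(\int|w||v||\nabla v|\Big)^2\lesssim\int|\nabla u|^{p-2}|\nabla v|^2\cdot\Big(\int|\nabla u|^p|\nabla v|^2+\int|\nabla u|\,v^2\,\dd|Dw|\Big),$$
with a constant depending only on $\Psi$ and $n$.
\end{lem}

\begin{proof}
Denote the last bracket by $\Gamma$, and let $\delta_\tau$ be the difference quotient with step $\tau$ in the $i$-th direction. Then $\delta_\tau J=A_\tau\nabla\delta_\tau u$, where $A_\tau:=A(\nabla u,\tau\nabla\delta_\tau u)$ tends to $\Psi''(\nabla u)$ locally uniformly as $\tau\to0$. Test the equation $-\operatorname{div}\delta_\tau J=\delta_\tau w$ with $v^2\delta_\tau u$. Young's inequality gives
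$$I_\tau:=\int v^2A_\tau[\nabla\delta_\tau u,\nabla\delta_\tau u]\leq4\int(\delta_\tau u)^2A_\tau[\nabla v,\nabla v]+2\int|\delta_\tau w||\delta_\tau u|\,v^2 .$$
Since $\delta_\tau u\to\partial_iu$ locally uniformly, we get $\limsup_{\tau\to0}I_\tau\lesssim\Gamma$. Moreover,
$$|\delta_\tau J|^2\leq|A_\tau|\,A_\tau[\nabla\delta_\tau u,\nabla\delta_\tau u].$$
Hence $J\in W^{1,2}_{\rm loc}$, and by the Cauchy--Schwarz inequality
$$\Big(\int|\delta_\tau J||v||\nabla v|\Big)^2\leq I_\tau\int|A_\tau||\nabla v|^2 .$$
Let $\tau\to0$ and use $|w|\leq\sum_i|\partial_iJ|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Put $Z:=\{x\in\overline\Omega:\nabla\bar u(x)=0\}$, $w_k:=\mathcal A(u_k)$, and
$$\rho_k:=|\nabla u_k|^{p-2},\qquad\mathcal E_k(v):=\int\rho_k|\nabla v|^2 .$$
On $\Omega\cap S$ the function $w_k$ agrees with $w_{k,S}:=g_S(\cdot,u_k)+h_k$, which converges in $C^1(\overline\Omega)$ to $w_S:=g_S(\cdot,\bar u)$. In particular $|Dw_k|\lesssim\dd x+\mathcal H^{n-1}|_\Sigma$ in $\Omega$, uniformly in $k$. On $Z$ we have $\nabla w_S=(\nabla_xg_S)(\cdot,\bar u)$.

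\medskip
\textbf{Claim 1.} \emph{For $x_0\in Z$ and $\delta>0$ there is a ball $B$ centred at $x_0$ such that, for large $k$,}
$$\int v^2\leq\delta\,\mathcal E_k(v),\qquad\forall v\in C_c^\infty(B\cap\Omega).$$

Extend $v$ by zero, and set
$$M:=\int v^2+\int_\Sigma v^2\,\dd\mathcal H^{n-1},\qquad I:=\int|w_k||v||\nabla v| .$$
Take $B$ so small that it meets no hyperplane of $\Sigma$ which misses $x_0$. By (T1), after shrinking $B$, there is $c>0$ such that for each $S$ with $x_0\in\overline S$ one of the following holds on $B\cap\overline\Omega$ for all large $k$:
$$\text{(i) }\ |w_{k,S}|\geq c,\qquad\qquad\text{(ii) }\ \partial_ew_{k,S}\geq c\ \text{ for a fixed unit vector }e .$$
In case (i), we integrate $\partial_1(v^2)$ along the segments in $B\cap S$ parallel to the $x_1$-axis, starting from $\partial B$. This gives
$$\int_Sv^2+\int_\Sigma v^2\,\dd\mathcal H^{n-1}\lesssim\int_S|v||\nabla v|\lesssim I .$$
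In case (ii), an integration by parts gives
$$c\int_Sv^2\leq\int_Sv^2\,\partial_ew_{k,S}\lesssim I+\int_\Sigma v^2\,\dd\mathcal H^{n-1}.$$
If $x_0\notin\Sigma$, the integral over $\Sigma$ vanishes. If $x_0\in\Sigma$, then by (T2) we may assume (i) on at least one side. Either way $M\lesssim I$, with a constant which stays valid when $B$ is shrunk further.

Given $\eta\in(0,1)$, shrink $B$ so that $|\nabla u_k|\leq\eta$ on $B\cap\overline\Omega$ for large $k$. Lemma \ref{lem:cacc} yields
$$M^2\lesssim\mathcal E_k(v)\big(\eta^2\mathcal E_k(v)+\eta M\big).$$
Hence $M\lesssim\eta\,\mathcal E_k(v)$, and the claim follows.

\medskip
\textbf{Claim 2.} \emph{For $\delta>0$ there is $C_\delta$ such that, for large $k$,}
\begin{equation}\label{eq:ehrling}
\int v^2\leq2\delta\,\mathcal E_k(v)+C_\delta\int\rho_kv^2,\qquad\forall v\in X .
\end{equation}

By density we may take $v\in C_c^\infty(\Omega)$. Cover $Z$ by finitely many balls $B_i$ as in Claim 1. Choose $\chi_i\in C_c^\infty(B_i)$ with $\sum\chi_i^2\leq1$ and with equality in a neighbourhood of $Z$. Apply Claim 1 to each $\chi_iv$ and sum. Outside that neighbourhood, $\rho_k$ is bounded away from zero for large $k$. This proves \eqref{eq:ehrling}.

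\medskip
\textbf{Claim 3.} \emph{$Z$ has measure zero.}

The field $\nabla\Psi(\nabla\bar u)\in W^{1,2}_{\rm loc}$ vanishes on $Z$, so its divergence vanishes a.e.\ on $Z$. Thus $w_S=0$ a.e.\ on $Z\cap S$, and consequently $\nabla w_S=0$ a.e.\ there. By (T1), $Z\cap S$ is a null set.

\medskip
We now conclude. If $\chi\in C^\infty(\R^n)$ vanishes near $Z$, then $\chi z_k$ is bounded in $W^{1,2}_0(\Omega)$. By Claim 3, a subsequence of $z_k$ therefore converges a.e. Since $\rho_k$ is uniformly small near $Z$ for large $k$, it also follows that the functions $\rho_kz_k^2$ are uniformly integrable. Applying \eqref{eq:ehrling} to $(|z_k|-\ell)_+$ we find
$$\limsup_{\ell\to\infty}\,\limsup_{k\to\infty}\int(|z_k|-\ell)_+^2\leq2\delta\sup_k\mathcal E_k(z_k).$$
As $\delta$ is arbitrary, the $z_k^2$ are uniformly integrable, and Vitali's theorem gives convergence in $L^2$. The last assertion is the case $u_k=\bar u$, since $X$ is dense in $\HH$.
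\end{proof}

\section{Genericity}\label{sec:sard}

Since $\dd f$ is not a Fredholm map, we work directly on the set of solutions. We show that its finite dimensional slices are monotone up to a linear term. Minty's change of variables \cite{Mi} then parametrizes them by Lipschitz maps, to which Sard's theorem applies.

For $R\in\N$ let
$$\mathcal S_R:=\{(u,t)\in X\times\mathcal T:\ \dd f_t(u)=0,\ \|u\|_\infty\leq R\}.$$
On $\mathcal S_R$ the functions $\mathcal A(u)$ are bounded in $L^\infty$, so the $u$ are bounded in $X$. For any two of them, Lemma \ref{lem:est}(a) gives $\|u'-u\|^{\max\{p,2\}}\lesssim\|u'-u\|_1$. Hence $\mathcal S_R$ is compact.

Call $(u,t)$ tame if $u$ is a tame critical point of $f_t$. In the degenerate range, convergence in $\mathcal S_R$ implies convergence in $C^1(\overline\Omega)$ by \eqref{eq:Lieb}, so failure of (T1) or (T2) is a closed condition. In all cases, then, the tame pairs form an open subset of $\mathcal S_R$, which is a countable union of compact sets. It suffices to treat one compact set $\mathcal K\subset\mathcal S_R$ of tame pairs, which we now fix. We write
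$$\pi_dv:=\Big(\int v\phi_1,\dots,\int v\phi_d\Big)\in\R^d .$$

\begin{lem}\label{lem:garding}
There are $d_0\in\N$ and $C_0>0$ such that, for all $(u,t),(u',t')\in\mathcal K$ and $d\geq d_0$, the difference $v:=u'-u$ satisfies
\begin{equation}\label{eq:garding}
\tfrac12N_u(v)\leq\int(h_{t'}-h_t)v+C_0|\pi_dv|^2 .
\end{equation}
\end{lem}

\begin{proof}
Subtracting the two equations and testing with $v$ gives
$$N_u(v)\leq\int(h_{t'}-h_t)v+C\|v\|_2^2,$$
with $C$ independent of the pairs. If the lemma fails, there are thus $(u_k,t^k)\in\mathcal K$ and differences $v_k\neq0$ with
$$C\|v_k\|_2^2>\tfrac12N_{u_k}(v_k)+k|\pi_kv_k|^2 .$$
We may assume that $(u_k,t^k)\to(u,t)\in\mathcal K$. Put $z_k:=v_k/N_{u_k}(v_k)^{1/2}$. Since $|v_k|\leq2R|\hat v_k|$, this sequence is bounded in $L^2$.

It is in fact precompact in $L^2$, by Lemma \ref{lem:est}. If $p<2$, it is bounded in $X$ and in $L^{2n/(n-1)}$. If $p\geq2$ and $\kappa>0$, it is bounded in $W^{1,2}_0$. In the degenerate range, Proposition \ref{prop:compact} applies to $f_t$. Any limit point $z$ satisfies $C\|z\|_2^2\geq\frac12$ and is orthogonal to all $\phi_j$, which is impossible.
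\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sard}]
For $j\in\N$, let $\mathcal G_j$ be the set of $(u,t)\in\mathcal K$ with the following property: there is $C\in\N$ such that for each $k\in\N$ one can find $s_k\in(0,1/k]$ and $(u_k,t^k)\in\mathcal K$ with
\begin{equation}\label{eq:good}
\|h_{t^k}-h_t-s_k\phi_j\|_\infty\leq s_k/k,\qquad N_u(u_k-u)\leq Cs_k^2 .
\end{equation}

\medskip
\textbf{Claim 1.} \emph{If $(u,t)\in\mathcal G_j$, then $\ker Q_u$ is $L^2$-orthogonal to $\phi_j$.}

Put $v_k:=u_k-u$, which tends to $0$ in $X$. For $\phi\in\mathcal D$ we have
$$s_k^{-1}\dd f_t(u+v_k)[\phi]=s_k^{-1}\int(h_{t^k}-h_t)\phi\to\int\phi_j\phi .$$
If $v_k=0$ for infinitely many $k$, this limit is zero, and $\phi_j$ is orthogonal to all of $\HH$. Otherwise we apply Lemma \ref{lem:blowup} to $f_t$. By \eqref{eq:good} we may assume $\epsilon_k/s_k\to\ell<\infty$, and \eqref{eq:lim1} gives $Q_u(\ell z,\phi)=\int\phi_j\phi$. By density this holds for all $\phi\in\HH$, and the left-hand side vanishes for $\phi\in\ker Q_u$.

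\medskip
\textbf{Claim 2.} \emph{The projection $\mathcal B_j$ of $\mathcal K\setminus\mathcal G_j$ to $\mathcal T$ is a null set.}

For fixed $C$ and $k$, condition \eqref{eq:good} defines a closed subset of $\mathcal K\times\mathcal K\times(0,1/k]$, whose projection to the first factor is $\sigma$-compact. So $\mathcal G_j$ is Borel, and $\mathcal B_j$ is analytic and hence measurable. Let $d:=\max\{d_0,j\}$. By Fubini's theorem it suffices to fix the coordinates $t_i$, $i>d$, and to show that the corresponding slice of $\mathcal B_j$ is null in $\R^d$.

Let $\mathcal K'\subset\mathcal K$ consist of the pairs with these coordinates, and write $\bar t:=(t_1,\dots,t_d)$. Define
$$\xi:\mathcal K'\to\R^d,\qquad\xi(u,t):=\bar t+(C_0+1)\pi_du .$$
For two points of $\mathcal K'$ put $v:=u'-u$ and $\eta:=\bar t'-\bar t+C_0\pi_dv$. Then $\xi'-\xi=\eta+\pi_dv$, while \eqref{eq:garding} reads $\frac12N_u(v)\leq\eta\cdot\pi_dv$. Therefore
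\begin{equation}\label{eq:minty}
|\xi'-\xi|^2\geq|\eta|^2+|\pi_dv|^2+N_u(v).
\end{equation}
Thus $\xi$ is injective, and $\bar t$ is a Lipschitz function of $\xi$ on the compact set $\Xi:=\xi(\mathcal K')$. Extend this function to a Lipschitz map $\tau:\R^d\to\R^d$.

Let $\Xi'\subset\Xi$ be the set of density points of $\Xi$ at which $\tau$ has an invertible differential. Then $\tau(\Xi\setminus\Xi')$ is null. Indeed, almost every point of $\Xi$ is a point of density and of differentiability, $\tau$ maps null sets to null sets, and the image of $\{\det D\tau=0\}$ is null by the area formula.

It remains to show that $(u,t)\in\mathcal G_j$ whenever $\xi_0:=\xi(u,t)\in\Xi'$. Choose $e\in\R^d$ such that $D\tau(\xi_0)e$ is the $j$-th basis vector $\mathbf e_j$. Since $\xi_0$ is a density point, there are points $\xi_s\in\Xi$ with $\xi_s=\xi_0+se+o(s)$ as $s\downarrow0$. The corresponding pairs $(u_s,t^s)\in\mathcal K'$ satisfy $\bar t^{\,s}=\bar t+s\mathbf e_j+o(s)$, and $N_u(u_s-u)=O(s^2)$ by \eqref{eq:minty}. This gives \eqref{eq:good}.

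\medskip
If $t$ lies outside the null set $\bigcup_j\mathcal B_j$ and $(u,t)\in\mathcal K$, then $\ker Q_u$ is orthogonal to every $\phi_j$, and so it is trivial. Countably many sets $\mathcal K$ cover all tame pairs, which proves the first assertion. The second follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
For $k\in\N$ consider the sawtooth function $\sigma_k(x):=x_1-\lfloor kx_1\rfloor/k$, with values in $[0,1/k)$, and set
$$\tilde g(x,s):=g(x,s)+(\Lambda+1)(1+s^2)^{\gamma/2}\sigma_k(x)+h_t(x),$$
where $\sum_j\|\phi_j\|_{C^1(\overline\Omega)}<\min\{1,\epsilon/2\}$. For large $k$ the required bound holds. Between consecutive hyperplanes of $\{kx_1\in\Z\}$, the derivative $\partial_{x_1}\tilde g$ is bounded below by a positive constant, and across each of them $\tilde g$ has a non-zero jump. Thus (T1) and (T2) hold for every $t$ and every critical point, and Theorem \ref{thm:sard} provides a suitable $t$.

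If $g$ does not depend on $x$, take instead $\tilde g:=g+\epsilon'x_1+h_t$ with $\epsilon'>0$ small. Here the $\phi_j$ are multiples of the monomials, chosen so small that $h_t$ is small in $C^\infty(\overline\Omega)$ and $|\nabla h_t|<\epsilon'$ on $\overline\Omega$ for all $t$. Again all critical points are tame.
\end{proof}

\section{Counterexamples in the degenerate range}\label{sec:counter}

We close the paper with the proof of Theorem \ref{thm:counter}. In both parts $f$ is of class $C^2$.

\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
Since $p>2$, the bump $\eta(x):=\exp(-1/(1-|x|^2))$ satisfies $|\Delta_p\eta|\lesssim\eta$ in the unit ball. Take balls $B_k\Subset\Omega$ with disjoint closures, transplant $\eta$ to $B_k$, and multiply it by a small constant. By homogeneity of $\Delta_p$, we obtain $u_k\in C_c^\infty(\Omega)$, positive in $B_k$ and zero elsewhere, with $|\Delta_pu_k|\leq u_k$ and $\|u_k\|\leq1/k$. Fix $\chi\in C_c^\infty((0,2))$ with $\chi(1)=1$. Define
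$$g(x,s):=-s+\big(u_k(x)-\Delta_pu_k(x)\big)\,\chi\Big(\frac s{u_k(x)}\Big)\qquad\text{for }x\in B_k,$$
and $g(x,s):=-s$ outside the balls. Then $\partial_sg$ is bounded, $g(x,0)=0$, and $g(x,u_k)=-\Delta_pu_k$ in $\Omega$. So the $u_k$ are critical points converging to the critical point $0$. At $\bar u=0$ we have $\HH=L^2(\Omega)$ and $\partial_sg(x,0)=-1$, whence $Q_0(v,\phi)=\int v\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
Smooth functions $h_0$ are dense in $X^*$, so density follows from Corollary \ref{cor:dense}, applied to $s+h_0(x)$ with $\gamma=0$.

For an open set $B$ from a countable base of $X$, let $\mathcal N_B$ be the set of $h\in X^*$ such that $f-h$ has exactly one critical point in $B$, and this point is a local minimizer. Every $f-h$ has a global minimizer, which is an isolated critical point if $f-h$ is a Morse function. It is therefore enough to show that $\mathcal N_B$ is nowhere dense. Let $h\in\mathcal N_B$, with critical point $u\in B$, and let $U$ be a sufficiently small open neighbourhood of $h$. We find a non-empty open subset of $U$ which misses $\mathcal N_B$.

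\medskip
\textbf{Claim 1.} \emph{For every $h''\in U$, the functional $f-h''$ has a local minimizer in $B$.}

Choose $r>0$ such that $u$ minimizes $f-h$ on $B_{2r}(u)\subset B$. A minimizing sequence in $\overline B_r(u)$ converges weakly to $u$, since each weak limit point is a local minimizer in $B$. Its norms then converge to $\|u\|$, so it converges strongly. Hence the infimum of $f-h$ over $\partial B_r(u)$ exceeds $(f-h)(u)$. This inequality persists for $h''$ near $h$, and then the minimum of $f-h''$ over $\overline B_r(u)$ is attained in the interior.

\medskip
Let $O$ be the open set of those $u'\in B$ for which $\dd f(u')\in U$ and $\dd^2f(u')$ is not positive semidefinite. No point of $O$ is a local minimizer of any $f-h''$. The set $O$ contains every $u'\in C_c^\infty(\Omega)$ close to $u$, because $\dd^2f(u')[\phi,\phi]=-\int\phi^2$ for $\phi$ supported outside $\operatorname{supp}u'$.

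\medskip
\textbf{Claim 2.} \emph{Some $u'\in O$ is a regular critical point of $f-h'$, where $h':=\dd f(u')$.}

Since $-\Delta_p:X\to X^*$ is a homeomorphism, there is $u_1\in O$ with $-\Delta_pu_1=w\in C^\infty(\R^n)$. Adding a small constant to $w$, we may assume that $0$ is a regular value of $w$. By \eqref{eq:Lieb}, $u_1$ extends to a function in $C^1(\R^n)$. For $\tau$ near $1$, the point $u':=\tau u_1$ lies in $O$, and $f-h'$ has the non-linearity
$$(x,s)\mapsto s+\tau^{p-1}w(x)-u'(x).$$
Where $\nabla u'=0$, the pair in (T1) equals $\tau^{p-1}(w,\nabla w)\neq0$, so $u'$ is tame. The space $\HH$ does not depend on $\tau$, and $v\in\ker Q_{u'}$ means that
$$\int\Psi''(\nabla u_1)[\nabla v,\nabla\phi]=\tau^{2-p}\int v\phi,\qquad\forall\phi\in\HH .$$
The kernels for different $\tau$ are orthogonal in $L^2$, so all but countably many are trivial.

\medskip
\textbf{Claim 3.} \emph{For every $h''$ near $h'$, the functional $f-h''$ has a critical point in $O$.}

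Let $L=2P-\id$ and $\delta$ be given by Theorem \ref{thm:main} at $u'$, and take $r<\delta$ with $\overline B_r(u')\subset O$. Consider
$$\Phi:X\to X^*,\qquad\Phi(v):=-L^*\big(\dd f(u'+v)-h''\big).$$
By \eqref{eq:main}, $\langle\Phi(v),v\rangle>0$ for $\|v\|=r$, provided $h''$ is close to $h'$. The map $\Phi$ differs from $v\mapsto-\Delta_p(u'+v)$ by a compact map, so it is bounded, continuous and of class $(S)_+$. For such maps the boundary inequality implies that the degree on $B_r(0)$ equals one \cite{Br}. Hence $\Phi$ has a zero in $B_r(0)$, and the claim follows because $L^*$ is invertible.

\medskip
By Claims 1 and 3, $f-h''$ has at least two critical points in $B$ for all $h''$ in a neighbourhood of $h'\in U$. This neighbourhood misses $\mathcal N_B$.
\end{proof}

\end{document}
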